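\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}

\usepackage{mathtools}
\nolinenumbers
\hideLIPIcs

\newcommand{\cvr}{c_{V,\mathrm{r}}}
\newcommand{\cer}{c_{E,\mathrm{r}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\blk}{block}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title{Cops and Robber -- A Weak Meyniel Theorem for Surrounding}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Mathematics of computing $\rightarrow$ Discrete mathematics $\rightarrow$ Graph theory}
\keywords{Cops and Robber, surrounding, containment, Meyniel's conjecture, entropy}

\begin{document}

\maketitle

\begin{abstract}
    In the surrounding versions of Cops and Robber, the cops must occupy all neighbors of the robber or all edges incident to him.
    Jungeblut, Schneider and Ueckerdt showed that the number of cops needed for this is not bounded in terms of the classical cop number and the maximum degree.
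    Progress on Meyniel's conjecture therefore does not carry over to these games.

    We prove the weak Meyniel conjecture for surrounding: on connected $n$-vertex graphs of bounded degree, $O(n^{2/3}\log^2 n)$ cops suffice in all four versions.
    For arbitrary degrees, the surrounding cop number of a graph with~$m$ edges is $O((nm)^{1/3}\log^2 n)$, and the containability number of a graph with maximum degree~$\Delta$ is $O((\Delta n)^{2/3}\log^2 n)$.
    For graphs of polylogarithmic diameter we obtain square-root bounds in all four versions, each best possible up to a polylogarithmic factor.
    The square-root order is already attained by $4$-regular graphs on which three cops can capture the robber.
\end{abstract}

\section{Introduction}

In \emph{Cops and Robber}, a team of cops pursues a robber on a finite connected simple graph~$G$.
The cops pick their starting vertices, then the robber picks his, and from then on the two sides alternate, beginning with the cops.
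In a turn, every piece of the moving side goes to an adjacent vertex or stays where it is.
Both sides see everything.
The cops \emph{capture} the robber when one of them shares his vertex, and the \emph{cop number}~$c(G)$ is the least number of cops that can force this.

We study the harder task of \emph{surrounding} the robber.
Following Jungeblut, Schneider and Ueckerdt~\cite{JSU}, we distinguish four versions.
The robber moves on the vertices in all of them.

\begin{description}
    \item[Vertex Versions.]
    The cops move on the vertices and win once they occupy every neighbor of the robber's vertex.
    In the \emph{restrictive} version, the robber may not end his turn on a vertex that holds a cop.
    The least numbers of cops that win are~$c_V(G)$ and, in the restrictive version,~$\cvr(G)$.

    \item[Edge Versions.]
    The cops stand on edges, move between edges with a common endpoint, and win once they occupy every edge at the robber's vertex.
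    In the \emph{restrictive} version, the robber may not traverse an edge that holds a cop.
    The corresponding numbers are~$c_E(G)$ and~$\cer(G)$.
\end{description}

The parameter~$\cvr$ is also called the \emph{surrounding cop number}~\cite{Burgess}, and~$\cer$ the \emph{containability number}~\cite{CKM}.
Throughout, $G$ has $n \geq 2$ vertices, $m$ edges and maximum degree~$\Delta$, and logarithms are natural.
The central problem about the classical game is the following.

\begin{conjecture}[Meyniel, see~\cite{Frankl}]
    \label{conj:meyniel}
    Every connected graph~$G$ satisfies $c(G) = O(\sqrt{n})$.
\end{conjecture}

Its \emph{weak} form asks for $O(n^{1-\varepsilon})$ with some fixed $\varepsilon > 0$, and was recently proved by Erde~\cite{Erde}.
What is the analogue for surrounding?
Degrees must enter the answer, as complete graphs need $n-1$ cops.
Crytser, Komarov and Mackey~\cite{CKM} conjectured that $\cer(G) \leq \Delta \cdot c(G)$.
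This would have transferred every bound from capturing to surrounding, and together with \cref{conj:meyniel} it predicts $\cer(G) = O(\Delta\sqrt{n})$.
However, all four surrounding numbers are unbounded on subcubic graphs with cop number two~\cite{JSU}.
To our knowledge, no bound of the form $O(n^{1-\varepsilon})$ has been proved for any of them, even for subcubic graphs.

\subsection{Our Results}

Our main theorem gives such bounds.

\begin{theorem}
    \label{thm:main}
    Every connected graph~$G$ satisfies
    \begin{enumerate}
        \item $\cvr(G) = O\bigl((nm)^{1/3}\log^2 n\bigr)$,
        \item $\cer(G) = O\bigl((\Delta n)^{2/3}\log^2 n\bigr)$,
        \item $c_V(G),\, c_E(G) = O\bigl(\Delta (nm)^{1/3}\log^2 n\bigr)$.
    \end{enumerate}
    In particular, all four numbers are $O(n^{2/3}\log^2 n)$ on graphs of bounded degree.
\end{theorem}

By the first bound, $\cvr(G)$ is polynomially smaller than~$n$ as soon as the average degree is.
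For regular graphs the second bound reads $O(m^{2/3}\log^2 n)$, and this exponent of~$m$ is optimal.
For sparse graphs, the exponent~$2/3$ is smaller than the exponent~$3/4$ that Erde obtains for the easier task of capturing.

We derive \cref{thm:main} from an estimate involving the diameter, which also gives the following.

\begin{theorem}
    \label{thm:diameter}
    Every connected graph~$G$ of diameter~$D$ satisfies
    \begin{enumerate}
        \item $\cvr(G) = O\bigl(\sqrt{mD}\,\log^{5/2} n\bigr)$,
        \item $\cer(G) = O\bigl(\sqrt{\Delta m D}\,\log^{5/2} n\bigr)$,
        \item $c_V(G),\, c_E(G) = O\bigl(\Delta\sqrt{mD}\,\log^{5/2} n\bigr)$.
    \end{enumerate}
    For graphs of polylogarithmic diameter, each of the four bounds is best possible up to a polylogarithmic factor.
\end{theorem}

Since $\sqrt{\Delta m} \leq \Delta\sqrt{n}$, the prediction $\cer(G) = O(\Delta\sqrt{n})$ holds up to a polylogarithmic factor whenever the diameter is polylogarithmic, for instance on all expanders.

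Finally, graphs that are about as hard as \cref{thm:diameter} allows can be very easy for classical cops.

\begin{theorem}
    \label{thm:gap}
    For every integer $q \geq 2$ there are infinitely many connected $2q$-regular graphs~$G$ of diameter $O(\log n)$ with $c(G) \leq 3$ and $\cvr(G) = \Omega\bigl(\sqrt{m}/\log^{3/2} n\bigr)$.
    The implied constants do not depend on~$q$.
\end{theorem}

We do not reach the exponent~$1/2$ for graphs of large diameter.
For bounded degree, \cref{thm:main,thm:gap} place the worst case between $n^{1/2-o(1)}$ and $n^{2/3+o(1)}$.

\subparagraph{Comparing the Versions.}
The four surrounding numbers of a connected graph differ by a factor of at most~$2\Delta$~\cite{JSU}.
In particular,
\begin{equation}
    \label{eq:compare}
    c_V(G),\, c_E(G) \leq 2\Delta \cdot \cvr(G)\text{.}
\end{equation}
So in \cref{thm:main,thm:diameter} the third bound follows from the first, and we only need strategies for the two restrictive versions.

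\subsection{Related Work}

The cop number goes back to Aigner and Fromme~\cite{AF}.
For a long time, the best general bound was $n/2^{(1-o(1))\sqrt{\log_2 n}}$~\cite{FKL,LP,SS}.
Erde~\cite{Erde} proved $c(G) = O(n^{3/4}\log n)$ and $c(G) = O(D\sqrt{n}\log^2 n)$ for diameter~$D$.
He reports that Geneson independently found essentially the same general bound.

The restrictive vertex version is due to Burgess et al.~\cite{Burgess}, and Bradshaw and Hosseini~\cite{BH} studied it on surfaces.
The number~$\cvr$ is an upper bound for the cheating robot number of Huggan and Nowakowski~\cite{HN}, so our upper bounds apply to that game as well.
The restrictive edge version is due to Crytser, Komarov and Mackey~\cite{CKM}, who bounded~$\cer$ by~$\Delta$ times the domination number.
Pra{\l}at~\cite{Pralat} analyzed it on random graphs.
The graphs that separate capturing from surrounding in~\cite{JSU} have maximum degree three and cop number two.
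They use $\Omega(k^5)$ vertices to force~$k$ surrounding cops, whereas \cref{thm:gap} uses~$k^{2+o(1)}$.
Our examples are wrapped butterflies; ordinary butterfly networks are known to have cop number two~\cite{ADG}.

Erde's paper is the closest to ours in method, and we take our framework from it.
He first plays against a random robber walk with a known distribution.
A cop walks backwards along a forecast of the robber's future route, and pays for the information that the robber reveals on the way.
Averaging over the meeting time shows that about half of the total information is paid.
A greedy covering of all walks then finishes the proof.
We add three ingredients.
\begin{itemize}
    \item Depending on a parity, Erde's cop either stands in the robber's way or steps onto him.
    The second outcome does not help to surround, but the averaging needs both.
    We forecast directed edges and occupy them with pairs of cops, so that both parities stop the robber.

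    \item Our cops follow the sum of the forecasts for a whole window of~$L$ times.
    This multiplies their chance of success by~$\sqrt{L}$, and it is the source of the exponent~$2/3$.

    \item This gain requires that the robber does not repeat edges.
    We show that a small separate team can force him to walk along paths.
\end{itemize}
The weights in our lower bound are modeled on those used by Bradshaw, Hosseini, Mohar and Stacho~\cite{BHMS} for graphs of high girth.

\subsection{Outline of the Paper}

\Cref{sec:blocking} introduces an auxiliary blocking game and contains the main argument.
\Cref{sec:surrounding} deduces the upper bounds of \cref{thm:main,thm:diameter}.
\Cref{sec:lower} proves \cref{thm:gap} and the claims of optimality.

\section{Blocking the Robber}
\label{sec:blocking}

In the \emph{blocking game} on a connected graph~$H$, all pieces stand on vertices, and the cops move first and as usual.
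The robber \emph{must} move in each turn, and he must move to a neighbor that holds no cop.
Nothing happens when a cop steps onto the robber.
The cops win if the robber has no legal move.
Let $\blk(H)$ be the least number of cops that win from every starting position.
We set $\blk(H) = 0$ if~$H$ has no edge.

\begin{proposition}
    \label{prop:blocking}
    Let~$H$ be a connected graph with $m \geq 1$ edges and diameter~$D$, and let $\Lambda = \lceil \log(2m) \rceil$.
    Then $\blk(H) \leq 107\,\Lambda^{5/2}\sqrt{mD}$.
\end{proposition}

For the rest of this section we fix $H$, $m$, $D$ and~$\Lambda$ as in \cref{prop:blocking}, and put
\[
    L = \Lambda D \qquad\text{and}\qquad T = 6\Lambda L\text{.}
\]
A \emph{$T$-path} is a sequence $(x_0, \ldots, x_T)$ of distinct vertices in which consecutive vertices are adjacent.
One team of cops will force the robber to walk along a $T$-path, and a second team will block every $T$-path.

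\subsection{Forcing a Path}

The first team follows the robber's trail in single file.
Whenever he closes a short loop, the rear of the file skips the loop, and the file as a whole gains one step on him.

\begin{lemma}
    \label{lem:file}
    From any starting position of the blocking game, $T+1$ cops can ensure the following.
    If the game goes on forever, then from some time on, any $T+1$ consecutive positions of the robber are distinct.
\end{lemma}

\begin{proof}
    The cops first gather on one vertex~$v$.
    Let $r_0, r_1, \ldots$ be the robber's positions from then on.
    Extend this sequence backwards by a walk $r_{-\ell_0}, \ldots, r_0$ with $r_{-\ell_0} = v$.
    Each cop keeps an index~$i$ and stands on~$r_i$.
    If his index is~$t-j$ after the cops have replied to~$r_t$, then we say that he has \emph{delay}~$j$.
    A cop can keep his delay by advancing along the sequence, and he can raise it by one by standing still.

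    The cops are in \emph{formation~$\ell$} if their delays are $\ell, \ell+1, \ldots, \ell+T$.
    All of them start with delay~$\ell_0$, so they can reach formation~$\ell_0$.

    Suppose that they are in formation~$\ell$ after replying to~$r_{t-1}$, and that the robber then moves to $r_t = r_{t-\lambda}$ with $1 \leq \lambda \leq \min\{t,T\}$.
    If $\ell = 0$, then the cop with delay $\lambda-1$ stands on~$r_{t-\lambda}$ and the move is illegal.
    So $\ell \geq 1$.

    Each cop with delay $j \geq \ell+\lambda-1$ keeps advancing.
    He reaches index $t-\lambda$ in his reply to~$r_{t-\lambda+j}$, where $t-\lambda+j \geq t$.
    At that moment he changes his index to~$t$, which lowers his delay by~$\lambda$.
    These cops obtain the delays $\ell-1, \ldots, \ell+T-\lambda$.
    The other $\lambda-1$ cops stand still for $T-\lambda+1$ turns and obtain the delays $\ell+T-\lambda+1, \ldots, \ell+T-1$.
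    Further loops are ignored during this change, and after finitely many turns the cops are in formation $\ell-1$.

    There are at most~$\ell_0$ such changes.
    After the last one, the robber never returns to a vertex within~$T$ steps.
\end{proof}

\subsection{Blocking a Random Path}

A deterministic strategy for some cops \emph{blocks} the $T$-path $(x_0, \ldots, x_T)$ if, for some $s < T$, a cop stands on~$x_{s+1}$ after the cops have replied to the robber positions $x_0, \ldots, x_s$.

\begin{lemma}
    \label{lem:random}
    Let $(X_0, \ldots, X_T)$ be a random $T$-path with an arbitrary distribution.
    From any starting vertices, two cops have a deterministic strategy that blocks this path with probability at least $\frac{1}{7}\sqrt{L/m}$.
\end{lemma}

Here is the idea.
The two cops occupy a directed edge that the robber is likely to use at some time in a window of~$L$ future steps.
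They then walk against his expected direction of travel, so the window moves one step earlier in each turn.
Every step of the robber sharpens the forecast, and this costs the cops some of their chance of success.
For a \emph{fixed} window, these costs add up to at most $\log(2m/L)$.
The robber and the \emph{moving} window approach each other at speed two, so on average the cops pay only half of that.

\begin{proof}[Proof of \cref{lem:random}]
    An \emph{arc} is an ordered pair of adjacent vertices, so there are~$2m$ arcs.
    The two cops \emph{occupy} the arc~$(u,v)$ if they stand on~$u$ and~$v$.
    A \emph{predecessor} of~$(u,v)$ is an arc of the form~$(w,u)$.
    The cops can move from an arc to any of its predecessors in one turn.

    Put $Z_t = (X_{t-1}, X_t)$ for $1 \leq t \leq T$ and $F_s = (X_0, \ldots, X_s)$.
    The arcs $Z_1, \ldots, Z_T$ are distinct.
    As a $T$-path exists, we have $L \leq m$, and so $N := \log(2m/L)$ satisfies $0 \leq N \leq \Lambda$.

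    \proofsubparagraph{Forecasts and Their Cost.}
    For integers~$s$ and~$b$, let
    \[
        I(s,b) = \{t \in \mathbb{Z} : b \leq t < b+L \text{ and } t > s\}
    \]
    be the part of the window starting at~$b$ that lies after time~$s$.
    For $1 \leq b \leq T-L+1$, $0 \leq s < T$ and an arc~$z$, define the forecasts before and after step $s+1$ by
    \[
        f_{s,b}(z) = \sum_{t \in I(s,b)} \Prob(Z_t = z \mid F_s)
        \qquad\text{and}\qquad
        f^+_{s,b}(z) = \sum_{t \in I(s,b)} \Prob(Z_t = z \mid F_{s+1})\text{.}
    \]
    Then $\Ex[f^+_{s,b}(z) \mid F_s] = f_{s,b}(z)$.
    If~$\varphi$ is a function on the arcs that is determined by~$F_s$, then
    \begin{equation}
        \label{eq:sample}
        \sum_{t \in I(s,b)} \Ex\, \varphi(Z_t) = \Ex \sum_z f_{s,b}(z)\varphi(z)\text{.}
    \end{equation}
    The same holds with~$f^+_{s,b}$ if~$\varphi$ is determined by~$F_{s+1}$.
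    Terms with weight zero are always omitted.
    We define the \emph{cost}
    \[
        \kappa(s,b)
        = \frac{1}{L}\sum_{t \in I(s,b)} \Ex \log\frac{f^+_{s,b}(Z_t)}{f_{s,b}(Z_t)}
        = \frac{1}{L}\,\Ex\sum_z f^+_{s,b}(z)\log\frac{f^+_{s,b}(z)}{f_{s,b}(z)}\text{.}
    \]
    It is finite, because both forecasts are almost surely positive at~$Z_t$ for $t \in I(s,b)$.

    \begin{claim}
        \label{clm:window}
        All costs are nonnegative, and $\sum_{s=0}^{T-1}\kappa(s,b) \leq N$ for $1 \leq b \leq T-L+1$.
    \end{claim}

    \begin{claimproof}
        Both $f_{s,b}$ and $f^+_{s,b}$ have total mass $\abs{I(s,b)}$, so $\kappa(s,b) \geq 0$ by the log-sum inequality.

        Fix~$t$ with $b \leq t < b+L$.
        It contributes to $\kappa(s,b)$ exactly for $s < t$.
        If $s+1 < t$, then $f^+_{s,b}$ and $f_{s+1,b}$ can differ only at the arc~$Z_{s+1}$.
        Since $Z_t \neq Z_{s+1}$, we get $f^+_{s,b}(Z_t) = f_{s+1,b}(Z_t)$.
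        Moreover, $f^+_{t-1,b}(Z_t) = 1$, because~$F_t$ determines~$Z_t$ and no later arc equals~$Z_t$.
        So the contributions of~$t$ telescope.
        Writing $f = f_{0,b}$ and using~\eqref{eq:sample}, we obtain
        \[
            \sum_{s=0}^{T-1}\kappa(s,b)
            = \frac{1}{L}\sum_{t=b}^{b+L-1}\Ex\log\frac{1}{f(Z_t)}
            = \Ex\sum_z \frac{f(z)}{L}\log\frac{1}{f(z)}
            \leq \log\frac{2m}{L}\text{.}
        \]
        The last step is Jensen's inequality for the probability distribution~$f/L$ on the arcs.
    \end{claimproof}

    \proofsubparagraph{The Strategy.}
    A \emph{plan} is a pair~$(a,b)$ of integers with $a \geq L$ and $a+D < b \leq T-L+1$.
    Its window at time $s \geq a$ starts at
    \[
        b_s = \begin{cases}
            b & \text{if } s \leq a+D\text{,}\\
            b-(s-a-D) & \text{if } s \geq a+D\text{.}
        \end{cases}
    \]
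    Call a time $s \geq a$ \emph{active} if $I(s,b_s) \neq \emptyset$.
    The active times form an interval starting at~$a$.
    Each of them satisfies $s < T$ and $b_s > s-L+1 \geq 1$, so $\kappa(s,b_s)$ is defined.
    Let $K(a,b)$ be the sum of $\kappa(s,b_s)$ over all active~$s$.

    \begin{claim}
        \label{clm:plan}
        For each plan~$(a,b)$, two cops can block the path with probability at least $e^{-K(a,b)}$.
    \end{claim}

    \begin{claimproof}
        We define functions~$V_s$ and~$U_s$ from the arcs to~$[0,1]$, both determined by~$F_s$, by backward recursion.
        Let $V_T = 0$.
        For $a \leq s < T$, let
        \[
            U_{s+1}(z) = \begin{cases}
                V_{s+1}(z) & \text{if } s < a+D\text{,}\\
                1 & \text{if } s \geq a+D \text{ and } X_{s+1} \text{ is an end of } z\text{,}\\
                \max_{z'} V_{s+1}(z') & \text{otherwise,}
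            \end{cases}
        \]
        where~$z'$ ranges over the predecessors of~$z$, and let $V_s(z) = \Ex[U_{s+1}(z) \mid F_s]$.

        The cops wait until they have seen~$F_a$.
        Then they choose an arc~$z$ that maximizes~$V_a(z)$, walk there in at most~$D$ turns, and stay.
        In particular, they occupy~$z$ after their reply to~$X_{a+D}$.
        From then on, as long as the path has not been blocked, they reply to~$X_{s+1}$ by moving to a predecessor that maximizes~$V_{s+1}$.
        On histories of probability zero they stand still.
        By the recursion, this strategy blocks the path with probability at least $\Ex\max_z V_a(z)$.

        To estimate this, put
        \[
            A_s = \sum_{t \in I(s,b_s)} \Ex\log V_s(Z_t) \in [-\infty, 0]\text{.}
        \]
        Let~$s$ be active and abbreviate $f = f_{s,b_s}$ and $f^+ = f^+_{s,b_s}$.
        Condition on~$F_s$ and take an arc~$z$ with $f(z) > 0$.
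        The ratio $\rho = f^+(z)/f(z)$ has conditional mean~$1$.
        Jensen's inequality for the conditional distribution reweighted by~$\rho$ gives
        \[
            \log V_s(z) \geq \Ex\Bigl[\rho\log\frac{U_{s+1}(z)}{\rho} \Bigm| F_s\Bigr]\text{.}
        \]
        We multiply by~$f(z)$, sum over~$z$ and take expectations.
        By~\eqref{eq:sample} and its analogue for~$f^+$, this yields
        \begin{equation}
            \label{eq:step}
            A_s \geq \sum_{t \in I(s,b_s)}\Ex\log U_{s+1}(Z_t) - L\kappa(s,b_s)\text{.}
        \end{equation}

        We check that the sum in~\eqref{eq:step} is at least~$A_{s+1}$.
        If $s < a+D$, then it equals~$A_{s+1}$, since $b > a+D$ implies $I(s,b) = I(s+1,b)$.
        Now let $s \geq a+D$.
        For $t \in \{s+1, s+2\}$, the vertex~$X_{s+1}$ is an end of~$Z_t$, so the term vanishes.
        For $t \geq s+3$ we have $U_{s+1}(Z_t) \geq V_{s+1}(Z_{t-1})$, because~$Z_{t-1}$ is a predecessor of~$Z_t$.
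        As~$t$ runs through these elements of $I(s,b_s)$, the index $t-1$ runs exactly through $I(s+1, b_s-1) = I(s+1,b_{s+1})$.

        Hence $A_s \geq A_{s+1} - L\kappa(s,b_s)$ for all active~$s$.
        At the first inactive time we have $A_s = 0$, and so $A_a \geq -LK(a,b)$.
        Finally, $I(a,b)$ has~$L$ elements, and Jensen's inequality gives
        \[
            \Ex\max_z V_a(z) \geq \frac{1}{L}\sum_{t \in I(a,b)}\Ex\, V_a(Z_t) \geq e^{A_a/L} \geq e^{-K(a,b)}\text{,}
        \]
        as claimed.
    \end{claimproof}

    \proofsubparagraph{Choosing a Plan.}
    Let $R = \Lambda L$.
    Choose
    \[
        j \in \{1, \ldots, \Lambda\}\text{,}\qquad \eta \in \{0,1\}\qquad\text{and}\qquad b \in \{4L, \ldots, 4L+R-1\}
    \]
    uniformly and independently, and set $g = jD+\eta$ and $a = b-g-D$.
    Since $1 \leq g \leq L+1$ and $D \leq L$, we have $a \geq 2L-1 \geq L$ and $a+D < b$.
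    Also $b+L-1 \leq 5L+R \leq T$.
    So~$(a,b)$ is a plan.
    We split $K(a,b)$ into two parts.

    The times $s < a+D$ contribute $\sum_{s=b-g-D}^{b-g-1}\kappa(s,b)$.
    For fixed~$b$ and~$\eta$, these ranges of~$s$ are disjoint for different~$j$.
    By \cref{clm:window}, this part has expectation at most $N/\Lambda \leq 1$.

    The other active times contribute the costs $\kappa(s,b')$ with $s = b-g+i$ and $b' = b-i$ for $i = 0, 1, \ldots$.
    Being active means $b'+L-1 > s$, that is, $2i < g+L-1 \leq 2L$.
    So $i < L$, and over all our plans~$b'$ takes at most $R+L$ values.
    Now fix~$j$.
    A pair~$(s,b')$ occurs for at most one choice of~$(\eta,b)$:
    the parity of $b'-s = jD+\eta-2i$ determines~$\eta$, and then $s+b' = 2b-g$ determines~$b$.
    By \cref{clm:window}, the second parts of all~$2R$ choices add up to at most $(R+L)N$.
    Their average is therefore at most
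    \[
        \frac{(R+L)N}{2R} = \frac{N}{2} + \frac{N}{2\Lambda} \leq \frac{N}{2} + \frac{1}{2}\text{.}
    \]

    Thus some plan has $K(a,b) \leq N/2 + 3/2$.
    By \cref{clm:plan}, the cops succeed with probability at least $e^{-3/2}\sqrt{L/(2m)} \geq \frac{1}{7}\sqrt{L/m}$.
\end{proof}

\subsection{Blocking All Paths}

\begin{proof}[Proof of \cref{prop:blocking}]
    Let $p = \frac{1}{7}\sqrt{L/m}$.
    We choose strategies for pairs of cops one after another.
    As long as some $T$-paths are blocked by none of the earlier pairs, we apply \cref{lem:random} to the uniform distribution on these paths.
    The new pair blocks at least a $p$-fraction of them.
    Since~$H$ has at most~$2m$ vertices, there are at most $e^{\Lambda(T+1)}$ many $T$-paths.
    So all of them are blocked after at most
    \[
        \frac{\Lambda(T+1)}{p} + 1 \leq 7\Lambda^3 D \cdot 7\sqrt{\frac{m}{\Lambda D}} + 1 = 49\,\Lambda^{5/2}\sqrt{mD} + 1
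    \]
    pairs have been chosen.
    This works from any starting vertices of the cops.

    We divide the game into consecutive phases of~$T$ robber moves, and the pairs play as above in each phase.
    Their moves depend only on the robber's positions.
    Hence no $T$-path is a legal route for a phase, no matter how the robber reacts to the cops.
    Meanwhile, $T+1$ further cops follow \cref{lem:file}.
    If the game went on forever, then the robber's route in some phase would be a $T$-path, a contradiction.

    As $D \leq m$, we have $T = 6\Lambda^2 D \leq 6\Lambda^{5/2}\sqrt{mD}$.
    In total we use at most $104\,\Lambda^{5/2}\sqrt{mD} + 3$ cops, which proves the bound.
\end{proof}

\section{From Blocking to Surrounding}
\label{sec:surrounding}

Both restrictive versions reduce to the blocking game.
In both, one cop can also deny the robber one vertex forever.
We write $\mathcal{L}(H)$ for the line graph of~$H$.

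\begin{lemma}
    \label{lem:reduction}
    Let~$G$ be connected and $W \subseteq V(G)$.
    Then
    \[
        \cvr(G) \leq \abs{W} + 1 + \max_H \blk(H)
        \quad\text{and}\quad
        \cer(G) \leq \abs{W} + \Delta + \max_H \blk(\mathcal{L}(H))\text{,}
    \]
    where~$H$ ranges over the components of $G-W$, and an empty maximum is~$0$.
\end{lemma}

\begin{proof}
    In the vertex version, one cop stays on each vertex of~$W$.
    This confines the robber to a component~$H$ of $G-W$.
    A team of $\blk(H)$ cops walks into~$H$ and follows a winning strategy for the blocking game, pausing whenever the robber stays put.
    Every actual move of the robber is legal in the blocking game, so he moves only finitely often.
    One more cop always walks towards the robber.
    If the robber stops moving, this cop eventually reaches him.
    The rules then force him to move, unless he is surrounded.
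    So he is eventually surrounded.

    In the edge version, we assign one cop to each $w \in W$.
    This cop always stays on an edge at~$w$, and moves to~$vw$ whenever the robber is on a neighbor~$v$ of~$w$.
    So the robber never moves to a vertex of~$W$, and after his first move he is confined to a component~$H$ of $G-W$.

    Once he has traversed an edge of~$H$, we regard the edge he traversed last as his position in~$\mathcal{L}(H)$.
    When this position changes, it changes to an adjacent vertex of~$\mathcal{L}(H)$ that holds no cop.
    A team of $\blk(\mathcal{L}(H))$ cops walks to the edges of~$H$ and plays the blocking game on~$\mathcal{L}(H)$, pausing while the robber's position there is unchanged.
    Hence the edge he traversed last changes only finitely often.

    The remaining~$\Delta$ cops always walk towards that edge, or towards a fixed edge at the robber's vertex if he has not moved yet.
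    Eventually they all start a turn on an edge incident to the robber.
    They then spread to all edges at his vertex.
\end{proof}

We choose~$W$ by the standard ball-growing argument, see for example Awerbuch~\cite{Awerbuch}.

\begin{lemma}
    \label{lem:balls}
    For every integer $r \geq 1$ there is a set $W \subseteq V(G)$ with $\abs{W} \leq (n\log n)/r$ such that every component of $G-W$ has diameter at most $2r-2$.
\end{lemma}

\begin{proof}
    Pick a vertex and let~$B_i$ be the ball of radius~$i$ around it.
    Since $\abs{B_0} = 1$ and $\abs{B_r} \leq n$, some $i < r$ satisfies $\abs{B_{i+1}} \leq n^{1/r}\abs{B_i}$.
    Then
    \[
        \abs{B_{i+1} \setminus B_i} \leq (1-n^{-1/r})\abs{B_{i+1}} \leq \frac{\log n}{r}\abs{B_{i+1}}\text{.}
    \]
    Add $B_{i+1} \setminus B_i$ to~$W$, delete~$B_{i+1}$, and repeat in the remaining graph until it is empty.
    The deleted sets partition~$V(G)$, which gives the bound on~$\abs{W}$.
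    The components of $G-W$ are induced by the chosen balls~$B_i$, and each has diameter at most $2i \leq 2r-2$.
\end{proof}

For a connected subgraph~$H$ of~$G$ with at least one edge, the graph~$\mathcal{L}(H)$ is connected, and its diameter exceeds that of~$H$ by at most one.
It has $\sum_v \binom{\deg_H(v)}{2} \leq \Delta m \leq \Delta^2 n$ edges.

\begin{proof}[Proof of \cref{thm:diameter} (Upper Bounds)]
    Apply \cref{lem:reduction} with $W = \emptyset$, and then \cref{prop:blocking} to~$G$ and to~$\mathcal{L}(G)$.
    In both cases $\Lambda = O(\log n)$.
    The additive term~$\Delta$ is at most $\sqrt{\Delta m}$.
    The bounds for~$c_V$ and~$c_E$ follow from~\eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
    Let $M = m$ in the restrictive vertex version and $M = \Delta^2 n$ in the restrictive edge version.
    By~\eqref{eq:compare}, it suffices to show that $O((nM)^{1/3}\log^2 n)$ cops win in these two versions.
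    Put $x = (n^2/M)^{1/3}$, so that $(nM)^{1/3} = n/x$.

    If $x < \log n$, then $(nM)^{1/3}\log^2 n > n\log n$, and \cref{lem:reduction} with $W = V(G)$ suffices.
    Otherwise let $r = \lceil x/\log n \rceil \leq 2x/\log n$ and take~$W$ from \cref{lem:balls}.
    Then $\abs{W} \leq (nM)^{1/3}\log^2 n$.
    Each graph on which \cref{lem:reduction} plays the blocking game has at most $M \leq n^3$ edges and diameter at most~$2r$.
    By \cref{prop:blocking}, it needs
    \[
        O\bigl(\sqrt{Mr}\,\log^{5/2} n\bigr) = O\bigl(\sqrt{Mx}\,\log^2 n\bigr) = O\bigl((nM)^{1/3}\log^2 n\bigr)
    \]
    cops.
    The remaining term in \cref{lem:reduction}, which is~$1$ or~$\Delta$, is at most $(nM)^{1/3}$.
\end{proof}

\section{Graphs That Are Hard to Surround}
\label{sec:lower}

\subsection{Wrapped Butterflies}

Let $q, h \geq 2$ be integers and $d = 2h-1$.
The \emph{wrapped butterfly}~$B(q,d)$ has the vertices~$(x,i)$, where $x \in \{1, \ldots, q\}^{\mathbb{Z}_d}$ is a word and $i \in \mathbb{Z}_d$ is the \emph{level}.
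Its edges join $(x,i-1)$ to~$(y,i)$ whenever~$x$ and~$y$ agree outside coordinate~$i$.
A move along such an edge, in either direction, \emph{uses} coordinate~$i$.

This graph is $2q$-regular, with $n = dq^d$ vertices and $m = dq^{2h}$ edges.
Walking once around the levels sets all coordinates, so the diameter is at most~$2d$.

A cop on the robber's level can copy each coordinate right after the robber has chosen it, and this makes capturing easy.
A cop who wants to get in his way must be one step ahead, and so he has to guess.

\begin{lemma}
    \label{lem:capture}
    We have $c(B(q,d)) \leq 3$.
\end{lemma}

\begin{proof}
    A cop who is on the robber's level after the cops' turn can \emph{escort} him from then on.
    He passes when the robber passes.
    Otherwise he makes the same change of level and copies the robber's new value in the coordinate that was used.
    The \emph{errors} of an escort are the coordinates in which he differs from the robber after the cops' turn.
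    No new errors arise, an error disappears when the robber uses it, and the robber is captured when none is left.

    Two cops win on a cycle, so by playing on the levels we obtain an escort~$c_1$.
    Fix an error of~$c_1$ and rotate the indices so that it is coordinate~$0$.
    We give a strategy for~$c_2$ and~$c_3$ that captures the robber if he never uses this coordinate.
    If he does use it, we start again with another error of~$c_1$, which can happen only finitely often.
    So we may assume that the robber's level moves on the path $0, 1, \ldots, d-1$.

    Suppose that the robber is confined to the levels $0, \ldots, w$ and that one of $c_2, c_3$ is not needed to enforce this.
    Initially this holds for $w = d-1$.
    The robber can change only the coordinates $1, \ldots, w$.
    The free cop walks around the levels, copies all other coordinates, and goes to level~$0$.
    Then, as long as he is on a lower level than the robber, he moves up one level and copies the robber's current value in the coordinate that he uses.
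    A robber on a higher level cannot use any of the coordinates copied so far.

    Eventually both are on the same level~$j$, and the cop starts to escort.
    All his errors lie in $\{j+1, \ldots, w\}$.
    If there are none, the robber is captured.
    Otherwise, let $w'+1$ be the largest error.
    To reach level $w'+1$, the robber must use all errors, and then he is captured.
    So the new escort confines him to the levels $0, \ldots, w'$, where $0 \leq w' < w$, and the other one of $c_2, c_3$ becomes free.
    As~$w$ cannot decrease forever, the robber is captured.
\end{proof}

\begin{lemma}
    \label{lem:evade}
    We have $\cvr(B(q,d)) \geq q^h/(eh)$.
\end{lemma}

\begin{proof}
    Let there be $k < q^h/(eh)$ cops.
    In his step~$t$, the robber moves from level $t-1$ to level~$t$ (modulo~$d$) and writes a symbol~$\beta_t$ into coordinate~$t$.
    A cop \emph{guesses} step~$t$ if his coordinate~$t$ equals~$\beta_t$ just before this step.

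    Suppose that, just before some step $t \geq h$, a cop stands on the robber's destination.
    We show that he guesses every step~$u$ with $t-h < u \leq t$.
    Coordinate~$u$ of the destination is~$\beta_u$.
    Between the moments just before steps~$u$ and~$t$, the cop has $t-u$ turns.
    Changing coordinate~$u$ takes one turn and ends on level $u-1$ or~$u$.
    Since $2(t-u) \leq d-1$, both levels have cyclic distance at least $t-u$ from level~$t$.
    So the cop has no time to change coordinate~$u$, and it already equals~$\beta_u$ before step~$u$.

    It remains to choose the symbols so that no cop guesses~$h$ steps in a row.
    Let~$N_j(t)$ be the number of cops who guess all of the steps $t-j+1, \ldots, t$, where $N_0(t) = k$ and $N_j(t) = 0$ for $j > t$.
    Put
    \[
        \theta = \frac{1+1/h}{q} \qquad\text{and}\qquad \Psi_t = \sum_{j=1}^{h}\theta^{h-j}N_j(t)\text{.}
    \]
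    The robber chooses~$\beta_t$ to minimize~$\Psi_t$.
    For $j \geq 1$, the average of~$N_j(t)$ over the~$q$ choices is $N_{j-1}(t-1)/q$.
    Hence
    \[
        \Psi_t \leq \frac{1}{q\theta}\sum_{j=0}^{h-1}\theta^{h-j}N_j(t-1) \leq \frac{h}{h+1}\bigl(k\theta^h + \Psi_{t-1}\bigr)\text{.}
    \]
    As $\Psi_0 = 0$, induction gives $\Psi_t \leq hk\theta^h \leq ehk/q^h < 1$.
    In particular, $N_h(t) = 0$ for all~$t$.

    The robber carries out the first~$h$ steps only in his head, from an arbitrary vertex on level~$0$ and against cops who stand still on their starting vertices.
    He starts the real game on the resulting vertex, which is free.
    From then on, each of his steps leads to a free neighbor, whatever the cops do.
    So he is never surrounded.
\end{proof}

\begin{proof}[Proof of \cref{thm:gap}]
    Take $G = B(q,d)$ for odd $d \geq 3$.
    We have $q^h = \sqrt{m/d}$ and $h \leq d \leq \log_2 n$.
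    So \cref{lem:capture,lem:evade} give $c(G) \leq 3$ and $\cvr(G) \geq \sqrt{m}/(e d^{3/2})$.
\end{proof}

\subsection{Optimality of the Bounds}

For the other three versions, the examples of Jungeblut, Schneider and Ueckerdt~\cite{JSU} turn out to be extremal.

\begin{proof}[Proof of \cref{thm:diameter} (Optimality)]
    We treat the three items in turn.
    \begin{enumerate}
        \item By \cref{thm:gap}, the bound for~$\cvr$ is attained up to a polylogarithmic factor by regular graphs of every even degree at least four.

        \item The graph $G = \mathcal{L}(K_r)$ with $r \geq 4$ has diameter two, $\Delta = 2(r-2)$ and $m = \Theta(r^3)$.
        It is shown in~\cite{JSU} that $\cer(G) \geq (r^2-4)/12$, which is $\Omega(\sqrt{\Delta m})$.

        \item Let~$G$ arise from~$K_{r+1}$ by attaching~$r$ leaves to every vertex.
        It has diameter three, $\Delta = 2r$ and $m = \Theta(r^2)$.
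        It is shown in~\cite{JSU} that $c_V(G) \geq r(r+1)$ and $c_E(G) \geq r(r+1)/2$.
        Both are $\Omega(\Delta\sqrt{m})$.
        \qedhere
    \end{enumerate}
\end{proof}

The graphs~$\mathcal{L}(K_r)$ are regular and satisfy $\cer = \Omega(m^{2/3})$.
Together with \cref{thm:main}, this determines an extremal exponent without any assumption on the diameter.

\begin{corollary}
    The maximum of $\cer(G)$ over all connected regular graphs with at most~$m$ edges is $\Omega(m^{2/3})$ and $O(m^{2/3}\log^2 m)$.
\end{corollary}

\section{Conclusion}

On a single graph of bounded degree, capturing may take three cops while surrounding takes about~$\sqrt{n}$.
Nevertheless, the weak Meyniel conjecture holds for all four surrounding versions on such graphs, with exponent~$2/3$.
For polylogarithmic diameter, the worst cases are $\sqrt{m}$ for~$\cvr$, $\sqrt{\Delta m}$ for~$\cer$, and $\Delta\sqrt{m}$ for~$c_V$ and~$c_E$, up to polylogarithmic factors.

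The main question we leave open is whether the factor~$\sqrt{D}$ in \cref{thm:diameter} can be removed.
Does every connected graph satisfy $\cvr(G) \leq m^{1/2+o(1)}$?
By \cref{thm:diameter}, counterexamples would need a diameter that is polynomial in their size.
We also ask whether $\cer(G) \leq \Delta + m^{2/3+o(1)}$ holds for irregular graphs as well.

\end{document}
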